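\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wR}{\widetilde R}

\begin{document}

\title[A short proof of cohomological $\chi$-dependence]{A short proof of cohomological $\chi$-dependence for the moduli of one-dimensional sheaves on $\BP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
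Lim, Moreira and Pi showed, using computer algebra, that the cohomology ring of the moduli space $M_{d,\chi}$ of one-dimensional sheaves on the plane determines $\pm\chi$ modulo $d$ when $d$ and $\chi$ are coprime. We give a short proof in which every calculation is done by hand. For $d\geq 5$ and $0<\chi<d$, it recovers from the ring the number $B_2(\chi/d)^3/B_3(\chi/d)^2$, where $B_2$ and $B_3$ are Bernoulli polynomials.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\BC$.

\subsection{The moduli spaces}
Let $d\geq 1$ and $\chi$ be coprime integers, and let $H$ be the hyperplane class of $\BP^2$. Write $M_{d,\chi}$ for the moduli space of one-dimensional sheaves on $\BP^2$ with first Chern class $dH$ and Euler characteristic $\chi$ that are stable for the slope (Euler characteristic)/(degree). It is a smooth projective variety and carries a universal sheaf \cite{LeP}. Its odd cohomology vanishes, and we put $A^k(M_{d,\chi})=H^{2k}(M_{d,\chi},\BC)$.

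Twisting by $\CO(1)$ and the duality $\CF\mapsto\mathcal{E}xt^1(\CF,\omega_{\BP^2})$ of \cite{Mai} give isomorphisms
\begin{equation}\label{sym}
M_{d,\chi}\simeq M_{d,\chi+d},\qquad M_{d,\chi}\simeq M_{d,-\chi}.
\end{equation}
Woolf \cite{Woolf} proved that these account for all pairs of isomorphic varieties $M_{d,\chi}$, $M_{d,\chi'}$. Our purpose is to give a short proof of the following stronger statement.

\begin{thm}[Lim--Moreira--Pi \cite{LMP}]\label{main}
Let $d\geq1$, and let $\chi,\chi'$ be coprime to $d$. The graded $\BC$-algebras $A^*(M_{d,\chi})$ and $A^*(M_{d,\chi'})$ are isomorphic if and only if $\chi\equiv\pm\chi'\pmod d$.
\end{thm}

\subsection{A Bernoulli invariant}
The Betti numbers of $M_{d,\chi}$ do not depend on $\chi$ \cite{Bou,MS}, so the multiplication must be used. We extract a single number from it. Consider
\[
B_2(x)=x^2-x+\tfrac16,\qquad B_3(x)=x(x-\tfrac12)(x-1),\qquad J(x)=\frac{B_2(x)^3}{B_3(x)^2}.
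\]

\begin{thm}\label{inv}
Let $d\geq5$, and let $0<\chi,\chi'<d$ be coprime to $d$. If $A^*(M_{d,\chi})\simeq A^*(M_{d,\chi'})$ as graded $\BC$-algebras, then $J(\chi/d)=J(\chi'/d)$.
\end{thm}

Theorem \ref{main} will follow because $J$ is strictly decreasing on $(0,\frac12)$.

\subsection{Outline of the proof}
By results of Pi--Shen and Yuan (Theorem \ref{gen}), the ring is generated in degrees $\leq d-2$, and its first relations are three relations of degree $d$. This statement is the same for every $\chi$, and it is the only fact about the ring structure that we quote.

In Section \ref{sec2} a generating function gives the three relations modulo the subalgebra generated in degrees $\leq d-3$. In Section \ref{sec3} a triangular change of generators reduces their quadratic parts to eight monomials in all. An isomorphism of rings can only rescale the new generators, and the rescaling involves a number $\rho$ with $B_3(\chi'/d)=\rho^3B_3(\chi/d)$. Three further coefficients of the relations then give $B_2(\chi'/d)=\rho^2B_2(\chi/d)$.

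\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{main} known to us is that of \cite{LMP}. We use none of its lemmas, but we take two ideas from it. One is to keep only those terms of the three relations that contain a generator of degree $d-2$. The other is to constrain an isomorphism by a determinantal nodal cubic; the two cases in the proof of Lemma \ref{rigid} correspond to Types I and II of \cite{LMP}. The vector bundles that produce the relations are, up to duality and twist, those of Pi and Shen \cite{PS}. Relations of this kind are studied systematically in \cite{KLMP}.

In \cite{LMP}, Mathematica is used to obtain the three relations by elimination from twelve, to solve several systems for the matrices of a hypothetical isomorphism, and to factor the resulting constraint. The factors are then excluded by a divisibility argument and a count of real roots. These steps are replaced here by the closed formulas of Proposition \ref{rel}, the normal form \eqref{normal}, and the invariant $J$.

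\section{Tautological classes and the relations of degree \texorpdfstring{$d$}{d}}\label{sec2}

Fix $d\geq5$ and $0<\chi<d$ coprime to $d$. We abbreviate $M=M_{d,\chi}$ and $A=A^*(M)$, and set
\begin{gather*}
m=d-2,\qquad r=\frac m2,\qquad \tau=\frac\chi d-\frac12,\qquad \lambda=\frac32\tau^2-\frac38,\\
\nu=\lambda+\frac14=\frac32B_2(\chi/d),\qquad \kappa=\frac\tau8-\frac{\tau^3}2=-\frac12B_3(\chi/d).
\end{gather*}
Note that $r>1$ and $\kappa\neq0$.

\subsection{Generators}
Let $\BF$ be a universal sheaf on $\BP^2\times M$. Given $\delta\in A^1$, define $a_k,b_k,c_k\in A^k$ by
\[
\Phi=\ch(\BF)\,\td(\BP^2)\,e^{\delta-\chi H/d}=\sum_{k\geq0}\frac{a_kH^2+b_kH+c_k}{k!}.
\]
Riemann--Roch gives $a_0=c_0=0$ and $b_0=d$. The class $\delta$ contributes $d\delta$ to $b_1$, and we choose it so that $b_1=0$. Put $\theta=a_1$ and $h=c_1$.

\begin{thm}[{\cite[Theorem 0.2]{PS}, \cite[Theorem 1.2]{Yuan}}]\label{gen}
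The algebra $A$ is generated by $\theta$, $h$ and the classes $a_k,b_k,c_k$ with $2\leq k\leq m$. These generators satisfy no relation of degree $\leq d-1$, and their relations of degree $d$ form a vector space of dimension three.
\end{thm}

The references use generators denoted $c_k(j)$. Since $\td(\BP^2)=e^{3H/2}(1-H^2/8)$, these differ from ours by the invertible linear substitution
\[
a_k=k!\,\bigl(c_{k+1}(0)-\tfrac18c_{k-1}(2)\bigr),\qquad b_k=k!\,c_k(1),\qquad c_k=k!\,c_{k-1}(2).
\]

\subsection{A generating function for relations}
Let $t$ range over the three-point set $T=\{\tau-1,\tau,\tau+1\}$, and put $w=\frac18-\frac12t^2$. Define
\[
X_k=a_k+wc_k,\qquad Y_k=b_k+tc_k,\qquad Z_k=wb_k-ta_k=wY_k-tX_k.
\]
In particular
\[
X_0=0,\quad Y_0=d,\quad Z_0=dw,\qquad X_1=\theta+wh,\quad Y_1=th,\quad Z_1=-t\theta.
\]
Form the series $X=\sum_kX_ku^k$, and likewise $Y$ and $Z$. Finally, let
\[
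f=\sum_kf_ku^k=\exp\Bigl(-\sum_{k\geq1}\frac{Y_k}{k}u^k\Bigr),\qquad S=\sum_kS_ku^k=u\,\partial_uZ-\tfrac12X^2.
\]

\begin{prop}\label{rel}
For every $t\in T$, the following coefficients vanish in $A$:
\[
[u^{d-1}]\,f\cdot(Z+S)=0,\qquad [u^d]\,fX=0,\qquad [u^d]\,fS=0.
\]
\end{prop}

\begin{proof}
Write $t=\tau+n$ with $n\in\{-1,0,1\}$. Let $\check\BP^2$ be the dual plane, $G$ its hyperplane class, and $I\subset\BP^2\times\check\BP^2$ the incidence divisor. With $\pi$ the projection along $\BP^2$, consider the complex
\[
W=R\pi_*\bigl(\BF\otimes^{\mathbf L}\CO_I(nH)\bigr)\quad\text{on }M\times\check\BP^2.
\]
Its derived fibre at $(\CF,L)$ is $R\Hom(\CO_L(1-n),\CF)[1]$. The slope $2-n$ of $\CO_L(1-n)$ lies strictly between the slopes of $\CF$ and $\CF(3)$. By stability and Serre duality, $\Hom$ and $\Ext^2$ vanish. So $W$ is a vector bundle.

Modulo $H^3$ and $G^3$ we have
\[
e^{t(H-G)}\cdot2\sinh\tfrac{H+G}2=(H+G)\bigl(1+t(H-G)+wHG\bigr).
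\]
As $\ch(\CO_I)=1-e^{-H-G}$, Grothendieck--Riemann--Roch gives
\[
\ch(W)\,e^{\delta+(\frac12-t)G}=\pi_*\Bigl(\Phi\,e^{t(H-G)}\cdot2\sinh\tfrac{H+G}2\Bigr)=\sum_k\frac{Y_k+GX_k+G^2Z_k}{k!}.
\]
Thus $W$ has rank $d$. Let $x_1,\dots,x_d$ be its Chern roots, shifted by $\delta+(\frac12-t)G$. Their $k$-th power sum is $p_k=Y_k+kGX_{k-1}+k(k-1)G^2Z_{k-2}$, and so
\[
\prod_{i=1}^d(1-x_iu)=\exp\Bigl(-\sum_{k\geq1}\frac{p_k}ku^k\Bigr)=f\cdot\bigl(1-GuX-G^2u^2(Z+S)\bigr).
\]
The left side has degree at most $d$ in $u$. This gives the first two identities, and also $[u^d]f\cdot(Z+S)=0$. Now $fY=d\cdot f-u\,\partial_uf$ has no $u^d$ term, hence neither has $fZ=wfY-tfX$. The third identity follows.
\end{proof}

\subsection{The three relations}
Let $\Lambda\subset A$ be the subalgebra generated in degrees $<m$. It contains $A^1$ and $A^2$, and $A/\Lambda$ is a graded $\Lambda$-module. Put
\[
U=(A/\Lambda)^m,\qquad K=\ker\bigl(A^2\otimes U\longrightarrow(A/\Lambda)^d\bigr).
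\]
These spaces depend only on the graded algebra $A$. By Theorem \ref{gen}, $U$ has basis $a_m,b_m,c_m$. Each element of $K$ arises from a relation of degree $d$ by deleting the monomials that contain none of $a_m,b_m,c_m$. Hence $\dim K\leq3$.

We now read Proposition \ref{rel} in $A/\Lambda$, writing $\equiv$ for equality there. The coefficients that matter are
\begin{gather*}
f_1=-th,\quad f_2=\frac{t^2h^2-Y_2}2,\quad f_m\equiv-\frac{Y_m}m,\quad f_{d-1}\equiv\frac{thY_m}m-\frac{Y_{d-1}}{d-1},\\
S_0=0,\quad S_1=-t\theta,\quad S_2=2Z_2-\tfrac12X_1^2,\quad S_m\equiv mZ_m,\\
S_{d-1}\equiv(d-1)Z_{d-1}-X_1X_m,\quad S_d\equiv dZ_d-X_1X_{d-1}-X_2X_m.
\end{gather*}
A product of two classes of degree $<m$ lies in $\Lambda$. So the first identity becomes
\begin{multline}\label{elim}
dt\,a_{d-1}-\frac{dm}{d-1}w\,b_{d-1}+\frac d{d-1}tw\,c_{d-1}\\
\equiv-X_1X_m-(d-1)thZ_m+\frac tm(2\theta+dwh)Y_m.
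\end{multline}
The other two become $mX_d\equiv P$ and $dZ_d\equiv Q$, where
\begin{align*}
P={}&rY_2X_m+X_2Y_m\\
&+\Bigl\{th\bigl(mX_{d-1}-X_1Y_m-rthX_m\bigr)+\tfrac m{d-1}X_1Y_{d-1}\Bigr\},\\
Q={}&rY_2Z_m+X_2X_m+\tfrac1rZ_2Y_m\\
&+\Bigl\{X_1X_{d-1}+th\bigl((d-1)Z_{d-1}-X_1X_m-rthZ_m\bigr)\\
&\qquad-\tfrac1{d-1}t\theta Y_{d-1}+\tfrac1m\bigl(t^2h\theta-\tfrac12X_1^2\bigr)Y_m\Bigr\}.
\end{align*}

The functions $1,t,w$ form a basis of the functions on $T$. Let $\ell_0$ and $\ell_1$ extract the coefficients of $1$ and of $t$ in this basis. The equation $(t-\tau)^3=t-\tau$ of $T$ can be rewritten as
\begin{equation}\label{tw}
tw=\kappa+\lambda t+3\tau w.
\end{equation}
Using $t^2=\frac14-2w$, $w^2=\frac18w-\frac12t\cdot tw$ and $\tau\lambda=-3\kappa$, we get the table below. The starred entry will not be needed.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
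&1&t&w&t^2&tw&w^2\\\hline
\ell_0&1&0&0&\frac14&\kappa&*\\
\ell_1&0&1&0&0&\lambda&4\kappa
\end{array}
\end{equation}

Since $\kappa\neq0$, equation \eqref{tw} shows that $t,w,tw$ is also a basis. So \eqref{elim} expresses $a_{d-1},b_{d-1},c_{d-1}$ modulo $\Lambda$ through elements of $A^1\otimes U$. Substituting these, we view $P$ and $Q$ as functions on $T$ with values in $A^2\otimes U$. Since
\[
\ell_0(Z_d)=0,\qquad \ell_0(X_d)+\ell_1(Z_d)=0,\qquad \ell_1(X_d)=0,
\]
we obtain three elements of $K$:
\[
R_1=\ell_0(Q),\qquad R_2=\tfrac dm\,\ell_0(P)+\ell_1(Q),\qquad R_3=\ell_1(P).
\]

\section{A normal form and proof of the main result}\label{sec3}

\subsubsection*{Step 1: the quadratic parts}
By Theorem \ref{gen}, $\Sym^2A^1$ embeds in $A^2$, and the quotient $V$ has basis $a_2,b_2,c_2$. In $V\otimes U$ the terms in braces disappear, leaving
\begin{align*}
P&=r(b_2+tc_2)(a_m+wc_m)+(a_2+wc_2)(b_m+tc_m),\\
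Q&=r(b_2+tc_2)(wb_m-ta_m)+(a_2+wc_2)(a_m+wc_m)\\
&\qquad+\tfrac1r(wb_2-ta_2)(b_m+tc_m).
\end{align*}
Put $\varepsilon=r+6+\frac1r$. From \eqref{table} and $\frac dm=1+\frac1r$ we find, still in $V\otimes U$,
\begin{align*}
R_1&=a_2a_m+\kappa\bigl(rc_2b_m+\tfrac1rb_2c_m\bigr)-\tfrac14\bigl(rc_2a_m+\tfrac1ra_2c_m\bigr)+\ell_0(w^2)c_2c_m,\\
R_2&=b_2a_m+a_2b_m+\lambda\bigl(rc_2b_m+\tfrac1rb_2c_m\bigr)+\varepsilon\kappa\,c_2c_m,\\
R_3&=rc_2a_m+a_2c_m+(r+1)\lambda\,c_2c_m.
\end{align*}
For scalars $s,\sigma$, define bases $a,b,c$ of $V$ and $\alpha,\beta,\gamma$ of $U$ by
\begin{equation}\label{bases}
\begin{aligned}
a_2&=a-r\lambda c,&\qquad b_2&=b-sa+r\sigma c,&\qquad c_2&=c,\\
a_m&=\alpha-\tfrac1r\lambda\gamma,& b_m&=\beta+s\alpha+\sigma\gamma,& c_m&=\gamma.
\end{aligned}
\end{equation}
Then $R_3=rc\alpha+a\gamma$ and $R_2=b\alpha+a\beta+\varepsilon\kappa c\gamma+\sigma R_3$, while
\[
R_1=a\alpha+\kappa\bigl(rc\beta+\tfrac1rb\gamma\bigr)-(\nu-\kappa s)\,rc\alpha-\tfrac1r(\nu+\kappa s)\,a\gamma+\bigl(\omega+(r+1)\kappa\sigma\bigr)c\gamma
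\]
with $\omega$ independent of $\sigma$. Choose $\sigma$ to cancel the last term. Choose $s=\frac{(d-4)\nu}{d\kappa}$, so that $\nu-\kappa s=\frac1r(\nu+\kappa s)=\frac{4\nu}d$. Then the elements
\[
\wR_1=R_1+\tfrac{4\nu}dR_3,\qquad\wR_2=R_2-\sigma R_3,\qquad\wR_3=R_3
\]
of $K$ have the following images in $V\otimes U$:
\begin{equation}\label{normal}
N_1=a\alpha+\kappa\bigl(rc\beta+\tfrac1rb\gamma\bigr),\quad N_2=b\alpha+a\beta+\varepsilon\kappa\,c\gamma,\quad N_3=rc\alpha+a\gamma.
\end{equation}
These are linearly independent. Hence the $\wR_i$ form a basis of $K$, and $K$ injects into $V\otimes U$.

\subsubsection*{Step 2: rigidity}
Let $\chi'$ be as in Theorem \ref{inv}, and mark the objects attached to it with a prime. Let $\phi\colon A\to A'$ be an isomorphism of graded algebras. It induces isomorphisms $V\to V'$, $U\to U'$ and $K\to K'$, also written $\phi$.

\begin{lem}\label{rigid}
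There are $p,q,\rho\in\BC^*$ such that $\kappa'=\rho^3\kappa$ and
\[
\phi(\alpha,\beta,\gamma)=q\,(\alpha',\rho\beta',\rho^2\gamma'),\qquad\phi(\wR_i)=pq\rho^{i-1}\wR_i'\quad(i=1,2,3).
\]
\end{lem}

\begin{proof}
The coefficients of the $N_i$ in a basis of $U$ form a $3\times3$ matrix with entries in $V$. Up to a scalar, its determinant in $\Sym^3V$ is independent of the bases of $K$ and $U$, so $\phi$ respects it. The same holds with $U$ and $V$ interchanged. By \eqref{normal}, the two determinants are
\[
a^3+\varepsilon r^2\kappa^2c^3-(r+1)\kappa\,abc,\qquad r\alpha^3+\tfrac1r\varepsilon\kappa^2\gamma^3-(r+1)\kappa\,\alpha\beta\gamma.
\]
The first cubic is singular only at $a=c=0$, where its tangent cone is $ac=0$. So $\phi$ sends $a,c$ to multiples of $a',c'$ in some order. As the monomials $a'^2c'$ and $a'c'^2$ are absent from the primed cubic, $\phi(b)$ is a multiple of $b'$. The same argument applies to $\alpha,\beta,\gamma$.

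Thus $\phi$ sends monomials to multiples of monomials. The $N_i$ involve disjoint sets of monomials, of sizes $3,3,2$. So $\phi$ sends each $N_i$ to a multiple of some $N_j'$, and $N_3$ to a multiple of $N_3'$. In particular, $a$ and $c$ are exchanged if and only if $\alpha$ and $\gamma$ are.

Suppose they are exchanged, say
\[
\phi(a,b,c)=(p_1c',p_2b',p_3a'),\qquad\phi(\alpha,\beta,\gamma)=(q_1\gamma',q_2\beta',q_3\alpha'),
\]
and put $e_i=p_i/q_i$. Then $N_1,N_2,N_3$ go to multiples of $N_2',N_1',N_3'$. These three conditions give, respectively,
\[
e_2=r^2e_3,\qquad e_1=r^2e_2,\qquad e_1=r^2e_3,
\]
which is impossible since $r>1$.

Therefore $\phi(a,b,c)=p(a',\rho b',\zeta c')$ for some $p,\rho,\zeta\in\BC^*$, and each $N_i$ goes to a multiple of $N_i'$. The first two terms of $N_2$ and the two terms of $N_3$ force $\phi(\alpha,\beta,\gamma)=q(\alpha',\rho\beta',\zeta\gamma')$ for some $q$. The remaining conditions are $\kappa\rho\zeta=\kappa'$ from $N_1$ and $\kappa\zeta^2=\kappa'\rho$ from $N_2$. So $\zeta=\rho^2$, $\kappa'=\rho^3\kappa$ and $\phi(N_i)=pq\rho^{i-1}N_i'$. The last identity lifts to $K'$ because $K'$ injects into $V'\otimes U'$.
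\end{proof}

For $R\in A^2\otimes U$, write $R=R(\alpha)\alpha+R(\beta)\beta+R(\gamma)\gamma$. Consider the two classes
\[
D=\wR_3(\beta),\qquad E=\kappa\,\wR_3(\alpha)-\wR_1(\beta)
\]
in $A^2$. By the lemma, $\phi$ sends $\wR_3(\beta)$, $\wR_3(\alpha)$, $\wR_1(\beta)$ to their primed counterparts multiplied by $p\rho$, $p\rho^2$, $p\rho^{-1}$ respectively. Since $\kappa\rho^2=\kappa'\rho^{-1}$, we get
\begin{equation}\label{DE}
\phi(D)=p\rho\,D',\qquad\phi(E)=p\rho^{-1}E'.
\end{equation}

\subsubsection*{Step 3: computing $D$ and $E$}
Put $\xi=\theta+(d-1)\lambda h$, so that $h,\xi$ is a basis of $A^1$.

\begin{lem}\label{quadrics}
We have $D=-(d-3)h\xi$ and
\[
E\in C_d\,\nu\,h\xi+\langle h^2,\xi^2\rangle,\qquad\text{where}\quad C_d=\frac{7d^2-33d+40}{d(d-2)}>0.
\]
\end{lem}

\begin{proof}
Multiples of $c_m=\gamma$ do not affect $D$ or $E$, so we drop them throughout. Thus $X_m=a_m$ and $Y_m=b_m$. Put
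\[
\eta=\theta-\tfrac14(d-1)h=\xi-(d-1)\nu h.
\]
The right side of \eqref{elim} is then
\[
-\bigl(\eta+(2d-1)wh\bigr)a_m+\tfrac1m\bigl(2t\theta-(m^2-2)twh\bigr)b_m.
\]
Write $1=(tw-\lambda t-3\tau w)/\kappa$ and compare coefficients in the basis $t,w,tw$. This shows that $b_{d-1}$ has no $b_m$ term, and that
\begin{equation}\label{solve}
d\,a_{d-1}\equiv\frac\lambda\kappa\eta\,a_m+\frac2m\theta\,b_m,\qquad\frac d{d-1}c_{d-1}\equiv-\frac1\kappa\eta\,a_m-\frac{m^2-2}mh\,b_m.
\end{equation}
Applying \eqref{table} to $P$, and then \eqref{solve}, gives
\begin{align*}
R_3&=rc_2a_m-h(\theta+\lambda h)b_m+mh\,a_{d-1}+\frac m{d-1}(\theta+d\lambda h)c_{d-1}\\
&=\Bigl(rc_2-\frac m{d\kappa}\xi\eta\Bigr)a_m-(d-3)h\xi\,b_m.
\end{align*}
By \eqref{bases}, $D=-(d-3)h\xi$ and $\wR_3(\alpha)=rc_2-\frac m{d\kappa}\xi\eta+sD$.

Next we need $R_1(\beta)$, the coefficient of $b_m$ in $\ell_0(Q)$, and only modulo $h^2$. For this we may discard the multiples of $a_m$, $b_{d-1}$, $hc_{d-1}$ and $h^2$. What remains of $\ell_0(Q)$ is
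\[
r\kappa c_2b_m+\eta\,a_{d-1}-\frac{\theta\,c_{d-1}}{4(d-1)}+\frac{h\theta-2\theta^2}{4m}b_m.
\]
So, modulo $h^2$, equation \eqref{solve} gives
\[
R_1(\beta)=r\kappa c_2+\frac{2\theta\eta}{dm}+\frac{(m^2-2)h\theta}{4dm}+\frac{h\theta-2\theta^2}{4m}=r\kappa c_2-\frac{d-4}{2dm}\eta^2.
\]
Recall that $\wR_1(\beta)=R_1(\beta)+\frac{4\nu}dD$ and $\kappa s=\frac{(d-4)\nu}d$. Still modulo $h^2$, we obtain
\[
E=-\frac md\xi\eta+\frac{d-4}{2dm}\eta^2+\frac{(d-8)\nu}dD.
\]
Substituting $\eta=\xi-(d-1)\nu h$, the coefficient of $h\xi$ is
\[
\frac\nu d\Bigl(m(d-1)-\frac{(d-1)(d-4)}m-(d-8)(d-3)\Bigr)=C_d\,\nu.
\]
Finally, $C_d>0$ because $7d>33$.
\end{proof}

\subsubsection*{Step 4: conclusion}
We can now compare $\nu$ with $\nu'$.

\begin{proof}[Proof of Theorem \ref{inv}]
By \eqref{DE} and Lemma \ref{quadrics}, $\phi(h)\phi(\xi)=p\rho\,h'\xi'$. Binary quadratic forms factor uniquely, so $\phi$ sends $h,\xi$ to multiples of $h',\xi'$ in some order. In either order it sends $\langle h^2,\xi^2\rangle$ to $\langle h'^2,\xi'^2\rangle$. Comparing the coefficients of $h'\xi'$ in $\phi(E)=p\rho^{-1}E'$ gives $\nu'=\rho^2\nu$. Together with $\kappa'=\rho^3\kappa$, this yields $\nu^3/\kappa^2=\nu'^3/\kappa'^2$, that is, $J(\chi/d)=J(\chi'/d)$.
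\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\chi\equiv\pm\chi'\pmod d$, the rings are isomorphic by \eqref{sym}. Conversely, suppose they are isomorphic. For $d\leq4$ every unit modulo $d$ is $\pm1$, so let $d\geq5$. By \eqref{sym} we may assume $0<\chi,\chi'<d/2$. On $(0,\frac12)$ the polynomial $B_3$ is positive and strictly concave, so $B_3^{1/3}$ is strictly concave. Its derivative $B_2/B_3^{2/3}$ is therefore strictly decreasing, and so is the cube $J$ of this derivative. Theorem \ref{inv} now gives $\chi=\chi'$.
\end{proof}

\begin{rmk}
After clearing denominators, the equation $J(\chi/d)=J(\chi'/d)$ reads
\[
d^2(\chi-\chi')(\chi+\chi'-d)\bigl(216\chi^4\chi'^4-432\chi^3\chi'^3(\chi+\chi')d+d^2(\cdots)\bigr)=0.
\]
This agrees with the printed terms of the constraint found by computer at the end of \cite{LMP}, which gives an independent check on the invariant $J$.
\end{rmk}

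\begin{thebibliography}{9}

\bibitem{Bou} P. Bousseau, \emph{A proof of N.~Takahashi's conjecture for $(\BP^2,E)$ and a refined sheaves/Gromov--Witten correspondence}, arXiv:1909.02992.

\bibitem{KLMP} Y. Kononov, W. Lim, M. Moreira and W. Pi, \emph{Cohomology rings of the moduli of one-dimensional sheaves on the projective plane}, arXiv:2403.06277.

\bibitem{LeP} J. Le Potier, \emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif}, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993), 635--678.

\bibitem{LMP} W. Lim, M. Moreira and W. Pi, \emph{Cohomological $\chi$-dependence of ring structure for the moduli of one-dimensional sheaves on $\BP^2$}, Forum Math. Sigma \textbf{12} (2024); arXiv:2305.14193.

\bibitem{Mai} M. Maican, \emph{A duality result for moduli spaces of semistable sheaves supported on projective curves}, Rend. Semin. Mat. Univ. Padova \textbf{123} (2010), 55--68.

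\bibitem{MS} D. Maulik and J. Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. \textbf{27} (2023); arXiv:2012.06627.

\bibitem{PS} W. Pi and J. Shen, \emph{Generators for the cohomology ring of the moduli of one-dimensional sheaves on $\BP^2$}, Algebr. Geom. \textbf{10} (2023); arXiv:2204.05866.

\bibitem{Woolf} M. Woolf, \emph{Nef and effective cones on the moduli space of torsion sheaves on the projective plane}, arXiv:1305.1465.

\bibitem{Yuan} Y. Yuan, \emph{Some Betti numbers of the moduli of $1$-dimensional sheaves on $\BP^2$}, Forum Math. \textbf{36} (2024); arXiv:2207.08060.

\end{thebibliography}

\end{document}
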